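\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{mathptmx}

\newcommand{\mm}{\mathfrak m}
\newcommand{\pp}{\mathfrak p}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\DeclareMathOperator{\gp}{G}
\DeclareMathOperator{\cn}{C}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\relint}{int}

\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{lem}[thm]{\bf Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{\bf Remark}
\newtheorem{ex}[thm]{\bf Example}
\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}

\title{On seminormal monoid rings and star-shaped sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bruns, Li and R\"omer located the degrees in which the local cohomology
of a seminormal monoid ring can be nonzero, and they characterized
seminormality in these terms. We give a short proof of their results.
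The polyhedral complex that computes the cohomology in a degree outside
the negative cone is shown to be the intersection of two contractible
sets with contractible union.
\end{abstract}

\maketitle \tableofcontents

\section{Introduction}
Let $K$ be a field and $M$ a positive affine monoid, that is, a finitely
generated submonoid of some $\Z^m$ without nonzero invertible elements.
We write $\gp(M)$ and $\cn(M)$ for the group and the cone generated by
$M$, and $\mm$ for the monomial maximal ideal of $K[M]$. The monoid is
\emph{seminormal} if it contains every $z\in\gp(M)$ with $2z,3z\in M$.

For normal $M$ the ring $K[M]$ is Cohen--Macaulay by Hochster
\cite{HO72}, and its canonical module was determined by Danilov and
Stanley; see Bruns and Herzog \cite[Section 6.3]{BH}. Seminormal monoid
rings need not be Cohen--Macaulay. Nevertheless their local cohomology
is confined to few degrees. After an observation of Hochster and Roberts
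\cite[Remark 5.34]{HR}, this was made precise by Bruns, Li and R\"omer
in the central result of their paper \cite[Theorem 4.3]{BLR}:

\begin{thm*}
Let $M$ be a positive affine seminormal monoid and $a\in\gp(M)$. If
$H^i_\mm(K[M])_a\neq0$, then $-a\in\gp(M\cap F)\cap F$ for some face $F$
of $\cn(M)$ with $\dim F\le i$. In particular, all local cohomology of
$K[M]$ vanishes in the degrees outside $-\cn(M)$.
\end{thm*}

They also proved two converses \cite[Theorems 4.7 and 4.9]{BLR}:

\begin{thm*}
Let $M$ be a positive affine monoid of rank $d$. If $H^i_\mm(K[M])_a=0$
for all $i$ and all $a\in\gp(M)$ outside $-\cn(M)$, then $M$ is
seminormal. If $K[M]$ satisfies Serre's condition $(S_2)$, it suffices
to assume this vanishing for $i=d$.
\end{thm*}

We know of two earlier approaches to the vanishing theorem. The proof in
\cite{BLR} combines the description of seminormal monoids by Reid and
Roberts \cite{RR} with the theorems of Hochster, Danilov and Stanley and
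with local duality. It then treats all monomial radical ideals by a
double induction. The extensions by Nguyen \cite{NG} and Yanagawa
\cite{YA} use the result as an input.

The second approach imitates the Frobenius map. Katth\"an
\cite[Section 5]{KA} applies his structure theorem for the holes of an
affine monoid to compare the cohomology in degree $a$ with that in
suitable multiples of $a$. In a similar spirit, De Stefani, Monta\~no
and N\'u\~nez-Betancourt \cite{DMN} obtain characteristic-free
splittings from the Reid--Roberts description and bound the
$a$-invariants of $K[M]$. Such a comparison yields vanishing only
together with a finiteness theorem, namely that $H^i_\mm(K[M])$ is
Artinian.

Our proof needs no structure theorem for $M$, no result on normal
monoid rings, no duality, no finiteness theorem and no induction. Its
only algebraic input is the standard complex that computes the local
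cohomology of an arbitrary positive affine monoid ring. As recalled in
Section \ref{prereq}, this complex reduces the problem to the acyclicity
of a subcomplex $B$ of a cross section $P$ of $\cn(M)$. The hypothesis
$a\notin-\cn(M)$ allows us to choose the hyperplane of $P$ \emph{through
the point $a$}. Let $S$ be the union of the segments from $a$ to $B$. In
Section \ref{vanishing} we check that
$$
P\cap S=B\qquad\text{and}\qquad P\cup S\text{ is star-shaped}.
$$
The second fact holds for every $M$, and the first comes straight from
the definition of seminormality. So $B$ is acyclic by the
Mayer--Vietoris sequence.

For normal $M$ the complex $B$ is the part of $P$ visible from $a$. Its
contractibility is the classical key to the normal case (see
\cite[Section 6.3]{BH} and Stanley \cite{ST}), and that argument was our
model. For seminormal $M$ the complex can contain invisible faces as
well. The set $S$ spares us the task of determining them.

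In Section \ref{converse} we derive both converses from one explicit
cocycle. The choice of its degree is taken from Katth\"an
\cite[Section 4]{KA}. The last section contains examples and remarks
that are not needed for the proofs.

\section{Prerequisites}\label{prereq}
Throughout, $M$ is a positive affine monoid of rank $d$. We identify
$\gp(M)$ with $\Z^d$ and set $R=K[M]$ and $C=\cn(M)\subseteq\R^d$.

We use some elementary facts on cones. Each facet of $C$ has a
\emph{support form} $\sigma$, a nonzero linear form that vanishes on the
facet and is nonnegative on $C$. The inequalities $\sigma\ge0$ define
$C$, and a face $F$ is cut out of $C$ by the support forms vanishing on
$F$. Hence a sum of two elements of $C$ lies in $F$ only if both
summands do. The cone $F$ is generated by $M\cap F$, and its relative
interior $\relint F$ meets $M$. If a lattice point lies in the cone
generated by a set $A\subseteq\Z^d$, then it is a nonnegative rational
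combination of elements of $A$. Thus it has a positive multiple in the
monoid generated by $A$.

A \emph{cross section} of $C$ is a polytope $P=C\cap\lambda^{-1}(1)$,
where the linear form $\lambda$ is positive on $C\setminus\{0\}$. Its
faces are the sets $P\cap F$ for the faces $F$ of $C$, the empty face
corresponding to $F=\{0\}$. Let $\mathcal C^\bullet$ be the augmented
cellular cochain complex of $P$ over $K$, shifted so that the basis
element $e_F$ belonging to $P\cap F$ has degree $\dim F$. Its
differential is
$$
\partial e_F=\sum_{G\supset F,\ \dim G=\dim F+1}\epsilon(F,G)\,e_G
$$
with incidence numbers $\epsilon(F,G)=\pm1$. For a face $F$ of $C$ set
$$
M_F=\{a\in\Z^d: u+a\in M\text{ for some }u\in M\cap F\}.
$$
These monoids increase with $F$, from $M_{\{0\}}=M$ to $M_C=\Z^d$. The
local cohomology of $R$ is computed by the Ishida complex \cite{IS},
whose $i$th term is $\bigoplus_{\dim F=i}K[M_F]$; see
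\cite[Theorem 6.2.5]{BH} or \cite[Theorem 13.24]{MS}. Degree by degree
this reads as follows.

\begin{thm}\label{ishida}
Let $M$ be any positive affine monoid and $a\in\Z^d$. Let
$L_a^\bullet$ be the subcomplex of $\mathcal C^\bullet$ spanned by the
$e_F$ with $a\in M_F$. Then $H^i_\mm(R)_a\cong H^i(L_a^\bullet)$ for all
$i$.
\end{thm}

Suppose that $d>0$. Then $P$ is nonempty and convex, so
$\mathcal C^\bullet$ is exact. For $a\in M$ we have
$L_a^\bullet=\mathcal C^\bullet$, and there is no local cohomology in
degree $a$. For $a\notin M$ the quotient
$\mathcal C^\bullet/L_a^\bullet$ is the shifted augmented cochain
complex of
$$
B=\bigcup_{F:\ a\notin M_F}P\cap F,
$$
and therefore
\begin{equation}\label{top}
H^i_\mm(R)_a\cong\tilde H^{i-2}(B;K).
\end{equation}

\section{Local cohomology of seminormal monoid rings}\label{vanishing}
Seminormality enters only through the following observation.

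\begin{lem}\label{arith}
Let $M$ be seminormal, $x\in M$ and $a\in\Z^d$. If $x+ka$ and $x+la$
belong to $M$ for coprime integers $k,l\ge0$, then $x+a\in M$.
\end{lem}

\begin{proof}
We may assume $k,l\ge1$, since otherwise one of them is $1$. Set
$z=x+a$. Then $kz=(k-1)x+(x+ka)\in M$, and likewise $lz\in M$. Hence
$nz\in M$ for all large $n$. If $z\notin M$, there is a largest $n\ge1$
with $nz\notin M$. But then $2nz,3nz\in M$, contradicting seminormality.
\end{proof}

Next we translate this into geometry.

\begin{lem}\label{move}
Let $a\in\Z^d$, let $G$ be a face of $C$ with $a\in M_G$, and let
$y\in\relint G$. Then:
\begin{enumerate}
\item[(i)] $y+\varepsilon a\in C$ for some $\varepsilon>0$.
\item[(ii)] If $M$ is seminormal and $F$ is a face of $C$ with
$y\in F+\R_+a$, then $a\in M_F$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $u\in M\cap G$ with $u+a\in M$. Since $y\in\relint G$, we have
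$y-\varepsilon u\in C$ for some $\varepsilon>0$. Adding
$\varepsilon(u+a)$ gives (i).

In (ii) the point $\varepsilon u=y-(y-\varepsilon u)$, and with it $u$,
lies in the cone $F+\R_+a-C$. This cone is generated by $M\cap F$, $a$
and $-M$. Thus $nu=x+ka-w$ with $x\in M\cap F$, $w\in M$ and integers
$n\ge1$, $k\ge0$. Both
$$
x+ka=nu+w\qquad\text{and}\qquad x+(k+1)a=(u+a)+(n-1)u+w
$$
belong to $M$. By Lemma \ref{arith} we have $x+a\in M$, and so
$a\in M_F$.
\end{proof}

We can now prove the first theorem of the introduction.

\begin{thm}\label{main}
Let $M$ be a positive affine seminormal monoid and $a\in\gp(M)$. If
$H^i_\mm(R)_a\neq0$, then $-a\in\gp(M\cap F)\cap F$ for a face $F$ of
$C$ of dimension $i$.
\end{thm}

\begin{proof}
First let $a\notin-C$; in particular $d>0$. We show that all local
cohomology vanishes in degree $a$, and for this we may assume
$a\notin M$. Some support form is positive at $a$. Add to it a small
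positive multiple of a form that is positive on $C\setminus\{0\}$, and
rescale. This gives a cross section $P=C\cap\lambda^{-1}(1)$ with
$\lambda(a)=1$. Let $B\subseteq P$ be as in \eqref{top} and set
$$
S=\bigcup_{F:\ a\notin M_F}\conv\bigl((P\cap F)\cup\{a\}\bigr).
$$
The face $F=\{0\}$ occurs in the union. So $S$ contains $a$ and is
star-shaped with center $a$. Note that Lemma \ref{move} applies to every
$y\in P\setminus B$.

\emph{We have $P\cap S=B$.} The inclusion $\supseteq$ is clear. A point
of $S$ lies in $F+\R_+a$ for a face $F$ with $a\notin M_F$. By Lemma
\ref{move}(ii) it cannot belong to $P\setminus B$.

\emph{The set $P\cup S$ is star-shaped with center $a$.} Let $x\in P$,
and let $y$ be the point of $[x,a]\cap P$ nearest to $a$. Then $y=a$ or
$y\in B$, since otherwise Lemma \ref{move}(i) would provide the nearer
point $(y+\varepsilon a)/(1+\varepsilon)$. In both cases
$[x,y]\subseteq P$ and $[y,a]\subseteq S$.

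Thus $P$, $S$ and $P\cup S$ are contractible. They are finite unions of
polytopes, so the Mayer--Vietoris sequence applies. It shows that $B$ is
nonempty and has zero reduced cohomology. By \eqref{top} we get
$H^i_\mm(R)_a=0$ for all $i$.

Now suppose that $H^i_\mm(R)_a\neq0$. We have just seen that $-a\in C$.
Moreover $L_a^i\neq0$ by Theorem \ref{ishida}, so there are a face $F$
of dimension $i$ and $u\in M\cap F$ with $u+a\in M$. The elements $-a$
and $u+a$ of $C$ add up to $u\in F$. Hence both lie in $F$, and
$-a=u-(u+a)\in\gp(M\cap F)\cap F$.
\end{proof}

The computation in the last paragraph also underlies
\cite[Proposition 4.4]{BLR}.

\section{The characterization of seminormality}\label{converse}
We prove the second theorem of the introduction in contrapositive form.
The argument does not depend on Section \ref{vanishing}.

\begin{thm}\label{conv}
Let $M$ be a positive affine monoid of rank $d$ that is not seminormal.
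Then $H^i_\mm(R)_a\neq0$ for some $i$ and some $a\in\gp(M)$ outside
$-C$. If $R$ satisfies $(S_2)$, one can take $i=d$.
\end{thm}

\begin{proof}
Choose $z\in\Z^d\setminus M$ with $2z,3z\in M$, and let $F$ be any face
that is maximal with respect to $z\notin M_F$. Such a face exists and is
different from $C$, since $M_{\{0\}}=M$ and $M_C=\Z^d$. We have $z\in C$
but $z\notin F$, for otherwise $z=3z-2z\in M_F$. So some support form
$\tau$ vanishes on $F$ and has $\tau(z)>0$.

Pick $x\in M\cap\relint F$ and set $a=z-nx$, with $n$ so large that
$\sigma(a)<0$ for every support form $\sigma$ not vanishing on $F$.
Since $\tau(a)=\tau(z)>0$, we have $a\notin-C$. We claim that for every
face $G$
$$
a\in M_G\iff G\supsetneq F.
$$
If $a\in M_G$, then each support form vanishing on $G$ is nonnegative at
$a$ and hence vanishes on $F$. This forces $G\supseteq F$. For
$G\supseteq F$ the element $x$ is invertible in $M_G$. Thus $a\in M_G$
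is equivalent to $z\in M_G$, which by maximality means $G\neq F$.

By the claim, $L_a^\bullet$ is zero in degree $\dim F$ and contains the
element $\partial e_F$ of $\mathcal C^\bullet$. This is a cocycle, and
it is nonzero because $F\neq C$. Therefore
$H_\mm^{\dim F+1}(R)_a\neq0$.

If the domain $R$ satisfies $(S_2)$, it is the intersection of its
localizations at the primes of height $1$. So the monomial $X^z$ lies
outside $R_\pp$ for such a prime $\pp$. Since $X^z=X^{3z}/X^{2z}$, we
have $X^{2z}\in\pp$. Being minimal over a monomial, $\pp$ is a monomial
prime. As it has height $1$, it is spanned by the monomials outside a
facet $E$ of $C$ \cite[Theorem 6.1.7]{BH}. Then
$K[M_E]\subseteq R_\pp$, whence $z\notin M_E$. So we can take $F=E$
above, and $\dim F+1=d$.
\end{proof}

\section{Examples and remarks}
The first example shows a complex $B$ with an invisible face. The second
shows what fails without seminormality.

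\begin{ex}
The monoid $M=\{x\in\N^3: x_3>0\text{ or }x_1\text{ is even}\}$ is
seminormal. Take $a=(-1,2,0)$ and let $P$ be the triangle whose vertices
are the unit vectors $v_1,v_2,v_3$. Then $B$ consists of the edge
$[v_2,v_3]$, which is visible from $a$, and the edge $[v_1,v_2]$, which
is not. The set $S$ is the triangle $\conv(v_2,v_3,a)$ together with the
segment $[v_1,a]$. This segment runs along $[v_1,v_2]$, so it meets $P$
only in $B$.
\end{ex}

\begin{ex}
Let $M=\{x\in\N^2:x_2\neq1\}$, $a=(-1,1)$ and $\lambda(x)=x_1+2x_2$.
Then $B$ consists of the two endpoints of the segment $P$, and
$H^2_\mm(R)_a\neq0$. The set $P\cup S$ is still star-shaped, but
$P\cap S=P\neq B$.
\end{ex}

\begin{rem}
Hochster's theorem for positive monoids, an ingredient of the original
proof, is now a consequence. For normal $M$ one has $a\in M_F$ if and
only if $\sigma(a)\ge0$ for all support forms $\sigma$ vanishing on $F$.
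If $a\in-\relint C$, then $L_a^\bullet$ is concentrated in degree $d$.
Otherwise pick $b\in M\cap\relint C$. For large $n$ we have
$L_a^\bullet=L_{na+b}^\bullet$ and $na+b\notin-C$, so $L_a^\bullet$ is
exact by Theorem \ref{main}. Hence $R$ is Cohen--Macaulay.
\end{rem}

\begin{rem}
Lemma \ref{arith} also removes the structure theory from the approach of
\cite{KA} and \cite{DMN}. Let $M$ be seminormal. If $a\notin M_F$, the
lemma shows that $pa\in M_F$ for at most one prime number $p$. Hence
$L_a^\bullet=L_{pa}^\bullet$ for almost all $p$, which is the comparison
that approach requires. To finish along those lines one still needs the
Artinian property of local cohomology.
\end{rem}

\end{document}
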